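\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\VB}{\mathrm{VB}}
\newcommand{\ex}{\operatorname{ex}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{On Supports for Crossing Subgraphs of Graphs on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A support of a hypergraph is a graph on the same vertices in which every hyperedge induces a connected subgraph. Let $G$ be a graph embedded in a surface $\Sigma$, and let $\HH$ and $\KK$ be families of connected subgraphs of $G$. Their intersection hypergraph has vertex set $\HH$, and each $K\in\KK$ gives the hyperedge formed by the members of $\HH$ that meet $K$. The main theorem of Raman and Singh provides a support on $\Sigma$ when $\Sigma$ is orientable and both families are cross-free. They left open whether it can be constructed in polynomial time.

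We remove the cross-free hypothesis and give a polynomial-time algorithm. For arbitrary families on any surface, orientable or not, we construct a support on $\Sigma$ with $c$ handles added, where $c$ is the number of crosses within the two families. On the orientable surface of genus $g$, the resulting bound $g+c$ is optimal for every $g$ and $c$. Handles cannot be replaced by edge crossings: a single cross can force every support to have arbitrarily large crossing number.
\end{abstract}

\section{Introduction}

Let $(X,\EE)$ be a hypergraph. A \emph{support} for it is a graph on $X$ in which every nonempty hyperedge induces a connected subgraph. Every hypergraph has one, so the interest lies in supports that are sparse. Those that embed in a fixed surface are especially useful. They give colorings with few colors, and they have the separators on which local-search approximation schemes rely~\cite{RR,RS}.

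Raman and Singh~\cite{RS} studied hypergraphs defined by connected subgraphs of a host graph on an orientable surface. Their main theorem states that if no two subgraphs of the same family cross, then some support has genus at most that of the host. It gives no information once a single pair crosses. Also, its proof repeatedly replaces a vertex by a cycle with no control on the growth of the graph, and the running time is left as an open problem.

We address both points. We count how often two subgraphs cross, and we show that each cross costs at most one handle. The construction takes polynomial time and does not need orientability.

We keep two ideas of~\cite{RS}: the vertex bypassing operation, and the reduction of the dual problem to subgraphs that are pairwise disjoint. There are two new ingredients. First, we show that a vertex can always be bypassed so that a cross disappears each time a subgraph is cut. Second, we show that bypassing followed by contraction removes a vertex altogether. This lets us shrink the host graph to a small certificate after every round.

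\subsection{Problems studied}

The input is a graph $G$ embedded in a surface $\Sigma$, together with one or two families of connected subgraphs. For a vertex $v$ or a subgraph $K$, let $\HH_v$ or $\HH_K$ be the set of members of $\HH$ that contain $v$ or share a vertex with $K$, respectively. We consider the three problems of~\cite{RS}.

\begin{description}
\item[Primal Support.] Given $\HH$ and a set $B\subseteq V(G)$ of \emph{terminals}, find a support on $B$ for the hyperedges $V(H)\cap B$, where $H\in\HH$.
\item[Dual Support.] Given $\HH$, find a support on $\HH$ for the hyperedges $\HH_v$, where $v\in V(G)$.
\item[Intersection Support.] Given $\HH$ and $\KK$, find a support on $\HH$ for the hyperedges $\HH_K$, where $K\in\KK$.
\end{description}

The first two problems are the cases of the third in which one family consists of single vertices.

\subsection{Related Work}

Deciding whether a hypergraph has a planar support is NP-hard~\cite{JP}. Pyrga and Ray~\cite{PR} used sparse supports to obtain small $\epsilon$-nets. Raman and Ray~\cite{RR} constructed planar intersection supports for non-piercing regions in the plane, in time polynomial in the size of the arrangement. For non-piercing rectangles, near-linear algorithms are known in the primal case~\cite{PRRS} and in the dual and intersection cases~\cite{DR}.

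On the graph side, the closest work is~\cite{RS}. Supports are also known for non-piercing subgraphs of graphs of bounded treewidth~\cite{RS2}, and dual supports are known for distance balls~\cite{BC}.

Banik, Raman and Ray~\cite{BRR} allow each of a family of Jordan regions in the plane to be pierced by boundedly many others. They obtain separators for the graphs used in local search, rather than supports of small genus.

When the host is a star, the cross-free condition becomes the $ABAB$-free condition of Ackerman, Keszegh and P\'alv\"olgyi~\cite{AKP}. Deciding whether an $ABAB$-free order exists is NP-complete~\cite{DKPS}, so we take the embedding of $G$ to be part of the input.

\section{Preliminaries}\label{sec:prelim}

A \emph{surface} is compact and connected, orientable or not, and has no boundary unless we say otherwise. We write $\Sigma+c$ for $\Sigma$ with $c$ handles attached. Suppose a graph embeds in $\Sigma$. If we add an edge to it, the result embeds in $\Sigma+1$, because the edge can be routed through a new handle. By contracting that edge, we see that the same holds if we identify two vertices.

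Graphs may have parallel edges but no loops. Embeddings need not be cellular. Algorithms receive them as rotation systems with edge signatures~\cite{MT}.

A \emph{graph system} $(G,\HH)$ on $\Sigma$ consists of a graph embedded in $\Sigma$ and an indexed family of subgraphs, called \emph{members}. An \emph{intersection system} $(G,\HH,\KK)$ has two such families. Members need not be induced. In the input they are connected. During a construction they keep their names, but they may become disconnected or empty. We write $\HH_e$ for the set of members containing an edge $e$. The \emph{depth} of a vertex $v$ is $|\HH_v|$.

Thicken each vertex of $G$ to a small closed disk and each edge to a thin band. For two members $H,H'$, let $N(H,H')$ be the union of the disks of their common vertices and the bands of their common edges. Suppose an edge of $H$ that is not an edge of $H'$ ends at a common vertex. The segment of $\partial N(H,H')$ along which its band is attached is called an \emph{$a$-exit}. Exchanging $H$ and $H'$ defines the \emph{$b$-exits}.

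\begin{definition}[Cross]\label{def:cross}
A \emph{cross} of $H$ and $H'$ is a pair of simple arcs in $N(H,H')$ that meet in exactly one point and cross there, such that the first arc has both ends on $a$-exits and the second has both ends on $b$-exits. The four ends are its \emph{feet}; they are its only points on the boundary, and two of them may lie on the same exit.

Let $\xi(H,H')$ be the largest number of pairwise disjoint crosses, and let $\xi(\HH)$ be the sum of $\xi(H,H')$ over all unordered pairs of members. The family is \emph{cross-free} if $\xi(\HH)=0$.
\end{definition}

For example, two paths that cross transversally at $c$ vertices have $\xi=c$. Crosses between a member of $\HH$ and a member of $\KK$ are never counted.

We often use the following observation. If a stretch of the boundary contains no foot, then a thin collar of it meets no cross. Feet next to the stretch can therefore be \emph{slid} along it while the crosses stay disjoint.

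\section{Contribution}

\subsection{Existence and Construction of Supports}

The following theorems hold on every surface $\Sigma$. The algorithms are deterministic. Their running times are bounded by a polynomial in the input size that does not depend on $\Sigma$.

\begin{theorem}\label{thm:primal}
Given a graph system $(G,\HH)$ on $\Sigma$ and a set of terminals, one can compute in polynomial time a primal support, together with at most $\xi(\HH)$ of its edges whose removal leaves a graph embedded in $\Sigma$.
\end{theorem}

\begin{theorem}\label{thm:dual}
Given a graph system $(G,\HH)$ on $\Sigma$, one can compute in polynomial time a dual support embedded in $\Sigma+\xi(\HH)$.
\end{theorem}

\begin{theorem}[Main theorem]\label{thm:main}
Given an intersection system $(G,\HH,\KK)$ on $\Sigma$, one can compute in polynomial time an intersection support embedded in $\Sigma+c$, where $c=\xi(\HH)+\xi(\KK)$. In particular, if $\Sigma$ is orientable of genus $g$, then the support has genus at most $g+c$.
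\end{theorem}

The case $c=0$ gives the polynomial-time construction sought in~\cite{RS}, and extends it to non-orientable surfaces.

A caveat on definitions is needed. Our notion of cross-free agrees with that of~\cite{RS} for pairs whose intersection is a forest. It also holds for both classes of systems that are shown there to be cross-free. When an intersection contains a cycle, our notion is stricter than the literal wording of~\cite{RS}. Example~\ref{ex:literal} shows that the induction in~\cite{RS} needs some such strengthening as well.

\subsection{Optimality}

\begin{theorem}\label{thm:tight}
For all $g,c\ge0$, there is a graph system with $\xi(\HH)=c$ on the orientable surface of genus $g$, and a set of terminals, for which every primal support has genus at least $g+c$. The same holds for dual supports, and hence for intersection supports.
\end{theorem}

One might hope for more, namely a support drawn on $\Sigma$ itself with at most $c$ edge crossings. This fails for every function of $c$.

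\begin{theorem}\label{thm:crossing}
For every $k$, there is a plane graph system with $\xi(\HH)=1$, and a set of terminals, for which every primal support has crossing number at least $k$.
\end{theorem}

\noindent\textbf{A guide to the reader.}
Section~\ref{sec:crosses} gives a formula for $\xi$ and compares it with earlier conditions. Section~\ref{sec:bypass} develops vertex bypassing in the presence of crosses. Section~\ref{sec:supports} proves Theorems~\ref{thm:primal}--\ref{thm:main}, and Section~\ref{sec:lower} proves Theorems~\ref{thm:tight} and~\ref{thm:crossing}. Section~\ref{sec:applications} treats piercing regions and colorings, and Section~\ref{sec:conclusion} lists what remains open.

\section{Crosses, Cross-free and Non-piercing Systems}\label{sec:crosses}

A component of $N(H,H')$ that lacks one kind of exit contains no cross. For the other components there is a formula, which shows that $\xi$ is finite and easy to compute.

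\begin{proposition}\label{prop:formula}
Let $Z$ be a compact connected surface with boundary, on which finitely many disjoint boundary segments are labeled $a$ or $b$, with both letters occurring. Let $s$ be the total number of changes of letter along its boundary circles. Obtain $\bar Z$ by gluing a disk onto every boundary circle that has no label. Then the largest number of disjoint crosses in $Z$ is $s/2-\chi(\bar Z)$.

In particular, for a disk with $2k$ changes this number is $k-1$.
\end{proposition}

\begin{proof}
Crosses can be pushed off the added disks, so we work in $\bar Z$.

\emph{Upper bound.} Cut $\bar Z$ along $t\ge1$ disjoint crosses, and label both sides of each arc with the letter of its feet. Each cross raises $\chi$ by $3$ and the number of changes by $4$. Hence $s/2-\chi$, summed over the pieces, has dropped by $t$. Every piece has a corner at the center of a cross, so it has at least two changes. It also has $\chi\le1$. The sum is therefore nonnegative, and $t\le s/2-\chi(\bar Z)$.

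\emph{Lower bound.} First consider a disk with segments $a_1,b_1,\dots,a_k,b_k$ in this cyclic order, where $k\ge2$. Draw a cross with feet on $a_1,b_1,a_2,b_k$. One of its quadrants sees $a_2,b_2,\dots,a_k,b_k$, so induction gives $k-1$ disjoint crosses.

If $\bar Z$ is not a disk, then some non-separating arc joins an $a$-segment to a $b$-segment. Indeed, if there are several boundary circles, we can join segments on different circles. If there is only one, we can pass through a handle or a crosscap. Cut along this arc, and label each half of each of its two copies with the letter at the nearer end. This raises $\chi$ by $1$ and $s$ by $2$, and every boundary circle still has a label. By induction, the cut surface contains $s/2-\chi(\bar Z)$ disjoint crosses. Any feet on the copies of the arc can be slid to the original segments.
\end{proof}

In~\cite{RS}, two induced subgraphs are called cross-free if, after the edges of $H\cap H'$ are contracted, no common vertex has four edges leading alternately to $H\setminus H'$ and $H'\setminus H$. If $H\cap H'$ is a forest, then the components of $N(H,H')$ are disks, and this condition is equivalent to $\xi(H,H')=0$.

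If $H\cap H'$ contains a cycle, then the cyclic order after contraction depends on the choice of a spanning forest. Our condition implies theirs for every choice. The converse fails, and the literal condition is not preserved by the bypassing operation of~\cite{RS}, although the induction there relies on this.

\begin{example}\label{ex:literal}
Let $C$ be a plane $4$-cycle with opposite vertices $v$ and $w$. Inside $C$, attach leaves $p,p'$ to $v$ and a leaf $z$ to $w$. Outside $C$, attach a leaf $q$ to $v$. Let $H=C+p+p'$ and $H'=C+q+z$, and let $H''$ be the path $pvq$.

The only two edges leading from $H\cap H'$ to $H\setminus H'$ are consecutive at $v$, so no contraction produces an alternation. Each of the other two pairs has only one exit of one kind. Thus the system is cross-free in the literal sense.

Now replace $v$ by a cycle of five new vertices with non-crossing chords, as in~\cite{RS}. To keep $H''$ connected, the new vertices next to $p$ and $q$ must be joined by a chord. Then $H\cap H'$ becomes a path. The edges leaving it towards $p,z,p',q$ alternate, so $H$ and $H'$ cross in the sense of~\cite{RS}. With Definition~\ref{def:cross}, we have $\xi(H,H')=1$ from the start.
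\end{example}

The two classes shown to be cross-free in~\cite{RS} satisfy our condition, by the same Jordan curve arguments. The second class below includes the systems obtained there from simply connected weakly non-piercing regions.

\begin{proposition}\label{prop:classes}
Let $H,H'$ be connected induced subgraphs. Then $\xi(H,H')=0$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\Sigma$ is the sphere, and both $H\setminus H'$ and $H'\setminus H$ are connected.
\item[(b)] $H\setminus H'$ is connected, and $H$ lies in an open disk of $\Sigma$ that contains no other vertex of $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose there is a cross. Extend its first arc through its exits and through $H\setminus H'$ to a closed curve $A$. In case (a), close up the second arc through $H'\setminus H$ in the same way. We get two closed curves on the sphere that cross exactly once, which is impossible.

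In case (b), extend the second arc through its exits to vertices outside $H$. It crosses $A$ exactly once and has both ends outside the disk. But $A$ is contractible in the disk, so it crosses such an arc an even number of times.
\end{proof}

\section{Vertex Bypassing}\label{sec:bypass}

For a member $H$, let $\ex(H)$ be its number of components minus one, or $0$ if $H$ is empty. Our potential function is
\[
\Phi=\xi(\HH)+\sum_{H\in\HH}\ex(H).
\]
On the input, $\Phi=\xi(\HH)$. We build everything from four operations, all of which keep $G$ embedded in $\Sigma$.

\begin{enumerate}
\item[(i)] \emph{Deletion.} Delete an edge or a vertex from $G$ and from all members, or remove from one member a vertex at which it has no edge.
\item[(ii)] \emph{Subdivision.} Subdivide an edge $e$. The new vertex and both new edges belong to the members in $\HH_e$.
\item[(iii)] \emph{Contraction.} Let $e=uw$ satisfy $\HH_e=\HH_u$. Delete the edges parallel to $e$, and contract $u$ into $w$. The vertex $w$ and the surviving edges keep their members.
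\item[(iv)] \emph{Shortcut.} Let $vu$ and $vu'$ be consecutive edges at $v$, with $u\ne u'$, $\HH_u=\HH_{vu}$ and $\HH_{u'}=\HH_{vu'}$. Draw a new edge $uu'$ alongside the path $uvu'$, so that the three edges bound a triangular face. Add it to the members that contain both $u$ and $u'$.
\end{enumerate}

\begin{lemma}\label{lem:ops}
None of these operations increases $\xi(H,H')$ for any pair of members. Operations \textup{(ii)--(iv)} do not change the number of components of any member.
\end{lemma}

\begin{proof}
In (iii), a member that contains an edge parallel to $e$ contains $u$, and hence contains $e$. In (iv), a member that receives $uu'$ already contains the path $uvu'$. This proves the claim about components.

Now fix a pair $H,H'$ and write $N=N(H,H')$. Deletion can only shrink $N$ and its set of exits. Subdivision does not change them, up to homeomorphism.

Consider (iii), after the parallel edges have been deleted. If both members contain $e$, or neither does, then $N$ and its exits are unchanged up to homeomorphism. Suppose only $H$ contains $e$, so that $u\notin H'$. If $w\notin H'$, nothing changes. Otherwise, the $a$-exit of $e$ at $w$ is replaced by zero or more $a$-exits in the same stretch of the boundary. In each case, disjoint crosses of the new system give as many in the old one.

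Consider (iv). If both members contain $uu'$, glue the triangular face into the new $N$. This gives back the old $N$ with the same exits, up to homeomorphism. If neither contains $uu'$, nothing changes. Suppose only $H$ contains it. A new exit arises only if one end, say $u$, lies in $H'$. Then $vu$ is a common edge, and $vu'$ gives an $a$-exit at $v$. The new $a$-exit at $u$ is joined to this old one by a stretch of boundary without exits, so its feet can be slid there.
\end{proof}

Fix a vertex $v$, and call the edges at $v$ \emph{spokes}. The next definition describes when deleting a spoke may cut a member, and when a cross pays for this.

\begin{definition}[Safe spoke]
A member $H$ is \emph{stranded} at a spoke $\ell$ if it contains $\ell$ and some other spoke, but neither of the spokes next to $\ell$.

It is \emph{caught} at $\ell$ if there are a member $H'$ and spokes $x,\ell,y,m$, in this cyclic order, such that:
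\begin{itemize}
\item $\ell,m$ belong to $H$ but not to $H'$;
\item $x,y$ belong to $H'$ but not to $H$;
\item in the open interval from $x$ to $y$ that contains $\ell$, no spoke other than $\ell$ belongs to $H$ or $H'$.
\end{itemize}
The spoke $\ell$ is \emph{safe} if every member stranded at $\ell$ is caught at $\ell$.
\end{definition}

The following two lemmas are proved in Section~\ref{sec:safe}.

\begin{lemma}\label{lem:safe}
Every vertex that has a spoke has a safe spoke.
\end{lemma}

\begin{lemma}\label{lem:drop}
Deleting a spoke $\ell$ decreases $\xi(\HH)$ by at least the number of members caught at $\ell$.
\end{lemma}

We now define our version of the bypassing operation of~\cite{RS}. It removes the spokes one at a time, much as in the deletion of a vertex from a Delaunay triangulation~\cite{Dev}.

\begin{definition}[$\VB(v)$]
Let $e_1,\dots,e_k$ be the edges at $v$.
\begin{enumerate}
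\item Subdivide each $e_i$ by a vertex $u_i$. The spokes are now the edges $vu_i$. If $k\ge2$, add a shortcut in every corner between consecutive spokes.
\item While $v$ has a spoke, delete a safe spoke. If at least two spokes remain, add a shortcut in the corner just created.
\item Delete $v$.
\end{enumerate}
\end{definition}

The operation adds $k$ vertices, and it increases the number of edges by at most $2k$. The vertices $u_i$ induce a connected graph and satisfy $\HH_{u_i}=\HH_{e_i}$. A safe spoke can be found by testing the definition, so $\VB(v)$ takes polynomial time.

\begin{lemma}\label{lem:vb}
$\VB(v)$ does not increase $\Phi$.
\end{lemma}

\begin{proof}
When counting components during the operation, ignore any component that consists of $v$ alone, since it disappears in Step~3. By Lemma~\ref{lem:ops}, it suffices to examine the deletion of a safe spoke $\ell=vu$.

Let $H$ contain $\ell$. If $H$ has no other spoke, its count does not change. If $H$ contains a neighboring spoke $vu'$, then it contains the shortcut $uu'$, and its count again does not change. In the remaining case $H$ is stranded, and its count grows by at most one. Every stranded member is caught, so Lemma~\ref{lem:drop} compensates for the total growth.
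\end{proof}

Contracting the new vertices turns bypassing into the removal of a vertex. This is the source of our polynomial bounds.

\begin{lemma}[Restriction]\label{lem:restrict}
Let $(G,\HH)$ be a graph system on $\Sigma$, whose members may be disconnected. Let $W\subseteq V(G)$, and let $F$ be a set of edges with both ends in $W$. In polynomial time, the system can be transformed into a system on $\Sigma$ such that:
\begin{enumerate}
\item[(a)] its vertex set is $W$, and $\HH_w$ is unchanged for every $w\in W$;
\item[(b)] it contains the edges of $F$, drawn as before, and has at most $|\HH||W|+|F|$ edges;
\item[(c)] $\Phi$ has not increased.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\notin W$, with edges $e_i=vv_i$. Apply $\VB(v)$. The edge $u_iv_i$ belongs to exactly the members that contain $u_i$, so we can contract each $u_i$ into $v_i$. Now $v$ is gone and no new vertex remains. The other vertices keep their members, and every edge not incident with $v$ survives. By Lemmas~\ref{lem:ops} and~\ref{lem:vb}, $\Phi$ has not increased.

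Remove the vertices outside $W$ in this way, one at a time. At the start and after each removal, choose a spanning forest of every member, and delete all edges that lie neither in one of these forests nor in $F$. This changes no number of components and does not increase $\xi$. It leaves at most $|\HH|n+|F|$ edges when $n$ vertices remain. Hence every step takes polynomial time.
\end{proof}

\subsection{Safe Spokes}\label{sec:safe}

In a cross-free family no member is caught. Lemma~\ref{lem:safe} then gives a spoke at which no member is stranded, which is a form of the non-blocking chord lemma of~\cite{RS}. Our proof uses nested intervals, in the manner of the classical proofs of the four-vertex theorem.

\begin{proof}[Proof of Lemma~\ref{lem:safe}]
Suppose no spoke is safe. For each spoke $\ell$, choose a member $H_\ell$ that is stranded but not caught at $\ell$. Let $d(H)$ be the number of spokes in $H$.

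Fix a direction around $v$. A \emph{gap} of a member $H$ is a nonempty open interval $(x,y)$ of spokes, where $x\ne y$ belong to $H$ and no spoke of the interval does. Call the gap \emph{light} if $d(H)\le d(H_\ell)$ for all $\ell\in(x,y)$.

A light gap exists. Choose $\ell$ with $d(H_\ell)$ minimum, and take the interval from $\ell$ to the next spoke of $H_\ell$. This is a gap because $H_\ell$ is stranded at $\ell$.

Let $(x,y)$ be a shortest light gap, belonging to a member $H$. Choose $\ell\in(x,y)$ with $d(H_\ell)$ minimum. Suppose $H_\ell$ has another spoke in the closed interval $[x,y]$. Then the nearest such spoke on one side of $\ell$ bounds, together with $\ell$, a gap of $H_\ell$ inside $(x,y)$. That gap is shorter, and it is light by the choice of $\ell$, a contradiction.

Thus $\ell$ is the only spoke of $H_\ell$ in $[x,y]$. In particular, $H$ has two spokes $x,y$ that are not in $H_\ell$. Since $d(H_\ell)\ge d(H)$, the member $H_\ell$ has at least two spokes that are not in $H$. One of them, say $m$, differs from $\ell$ and so lies outside $[x,y]$. The spokes $x,\ell,y,m$ show that $H_\ell$ is caught at $\ell$, a contradiction.
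\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drop}]
Let $H$ be caught at $\ell$, as witnessed by $H'$ and $x,\ell,y,m$. Different caught members give different pairs $\{H,H'\}$, because $H$ is the only member of its pair that contains $\ell$. No pair gains crosses, by Lemma~\ref{lem:ops}. It therefore suffices to show that $\xi(H,H')$ drops.

The surface $N(H,H')$ is the same before and after the deletion. Take $t$ disjoint crosses after the deletion. We find $t+1$ disjoint crosses before it.

The boundary stretch between the exits $x$ and $y$ that contains the old exit $\ell$ has no feet. In a thin collar of it, draw a tripod $Y$ with feet on $x,\ell,y$, disjoint from all the crosses. These feet read $bab$. Inside the disk of $v$, draw an arc $\gamma$ from the center of $Y$ to the exit $m$, otherwise disjoint from $Y$.

If $\gamma$ misses the $t$ crosses, then $Y\cup\gamma$ is one more cross. Otherwise, stop $\gamma$ where it first meets a cross $X$. A thin neighborhood of the tree $Y\cup\gamma\cup X$ is a disk that avoids the other crosses. The letters along its boundary form the cyclic word $abab$ with $bab$ inserted, which has six changes. By Proposition~\ref{prop:formula}, this disk contains two disjoint crosses, and they replace $X$.
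\end{proof}

\section{Construction of Supports}\label{sec:supports}

\subsection{Primal Support}

\begin{proof}[Proof of Theorem~\ref{thm:primal}]
Apply Lemma~\ref{lem:restrict} with $W$ the set of terminals and $F=\emptyset$. We obtain a graph on the terminals that is embedded in $\Sigma$. The vertices of each member $H$ are now exactly its terminals, and $\sum_H\ex(H)\le\Phi\le\xi(\HH)$, where $\xi(\HH)$ refers to the input. For each $H$, add $\ex(H)$ edges that join its components.
\end{proof}

\subsection{Dual Support}

We prove a stronger statement, which we also need for intersection supports. It takes the place of the special edge property in~\cite{RS}.

\begin{lemma}\label{lem:dual}
Let $(G,\HH)$ be a graph system on $\Sigma$ with connected members, in which every vertex has positive depth. Let $\EE$ be a list of sets of the form $\HH_C$, where $C$ is a connected subgraph of $G$. Then one can compute in polynomial time a support for $(\HH,\EE)$ embedded in $\Sigma+\xi(\HH)$.
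\end{lemma}

\begin{proof}
Put $c=\xi(\HH)$ and $m=|\HH|$, and regard the sets in $\EE$ as fixed sets of names. We modify the system, and along the way we \emph{record} some pairs of members, which will become edges of the support. The \emph{links} of the current system are:
\begin{itemize}
\item the sets $\HH_x$, for vertices $x$;
\item the sets $\HH_x\cup\HH_y$, for edges $xy$;
\item the recorded pairs.
\end{itemize}
For $S\subseteq\HH$, join two elements of $S$ when they lie in a common link that is contained in $S$. Call $S$ \emph{linked} if the resulting graph on $S$ is connected. Three facts follow directly from this definition.
\begin{enumerate}
\item[(L1)] If $C$ is a connected subgraph whose vertices have positive depth, then $\HH_C$ is linked.
\item[(L2)] If every old link is linked after a modification, then every linked set stays linked.
\item[(L3)] If every link is connected in a graph $Q$ on $\HH$, then so is every linked set.
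\end{enumerate}

Each recorded pair will be either \emph{free} or \emph{costly}. We work in rounds, with $d$ running from the maximum depth down to $2$. At the start of round $d$, the following invariants hold:
\begin{itemize}
\item every vertex has depth between $1$ and $d$;
\item every set in $\EE$ is linked;
\item $\Phi$ plus the number of costly pairs is at most $c$.
\end{itemize}
They hold initially by (L1). A round has three steps.

\medskip\noindent\emph{Step 1: contract.}
While some vertex $x$ of depth $d$ has an edge $e$ with $\HH_e=\HH_x$, contract $e$. The other end of $e$ has the same members as $x$, since its depth is at most $d$. So the links do not change. After this step, every edge at a vertex of depth $d$ belongs to fewer than $d$ members. This remains true during Step~2.

\medskip\noindent\emph{Step 2: lower the depth.}
Treat the vertices $x$ of depth $d$ one by one. There are two cases.

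Suppose some $H\in\HH_x$ has no edge at $x$. Remove $x$ from $H$, and record the pair $(H,H')$ for some other $H'\in\HH_x$. Now $x$ has depth $d-1$. Every link that lost $H$ still contains $H'$, so the old links are linked. Call the pair free if $H$ has become empty, and costly otherwise. In the costly case $\ex(H)$ has dropped by one, which preserves the third invariant.

Otherwise, every member of $\HH_x$ has an edge at $x$. Apply $\VB(x)$. The new vertices have depth less than $d$, they induce a connected graph, and together they belong to exactly the members in the old set $\HH_x$. As long as a new vertex of depth $0$ remains, contract one into an adjacent new vertex of positive depth. By (L1), the old set $\HH_x$ is linked. An old edge $xy$ now joins $y$ to a new vertex $u$ with $\emptyset\ne\HH_u\subseteq\HH_x$. Hence the old link $\HH_x\cup\HH_y$ is linked too. By Lemmas~\ref{lem:ops} and~\ref{lem:vb}, $\Phi$ has not increased.

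In both cases, the sets in $\EE$ stay linked by (L2).

\medskip\noindent\emph{Step 3: shrink to a certificate.}
For each $S\in\EE$, choose at most $|S|-1$ links which show that $S$ is linked. Let $F$ be the set of edges that define chosen links. Let $W$ consist of the ends of these edges and the vertices that define chosen links. Apply Lemma~\ref{lem:restrict}. All chosen links survive, and the vertices in $W$ keep their depths. The invariants now hold for $d-1$.

\medskip\noindent\emph{Building the support.}
After the last round, every vertex lies in exactly one member. Contract the edges that belong to members, so that each component of each member becomes a single vertex. The links do not change. Then identify the vertices that belong to the same member. This costs $\sum_H\ex(H)\le\Phi$ handles. Add an isolated vertex for each empty member that is not the first entry of a free pair.

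Next, process the free pairs $(H,H')$ in the reverse of the order in which they were recorded, and attach $H$ to $H'$ as a new leaf. The vertex $H'$ is already present, because $H'$ was still nonempty when the pair was recorded. These leaves cost no handles. Finally, add an edge for each costly pair, at the price of one handle each.

The resulting graph has vertex set $\HH$ and embeds in $\Sigma+c$. Every link is a single member or the pair of ends of an edge of this graph. By (L3), it is a support for $\EE$.

\medskip\noindent\emph{Running time.}
There are fewer than $m$ rounds. Each round after the first starts with at most $2m|\EE|$ vertices and $O(m^2|\EE|)$ edges. Bypassing a vertex does not change the degrees of the other old vertices, so Step~2 enlarges the graph by at most a constant factor. Step~3 takes polynomial time by Lemma~\ref{lem:restrict}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
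Delete the vertices of depth $0$, and apply Lemma~\ref{lem:dual} to the sets $\HH_v$.
\end{proof}

\subsection{Intersection Support}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W$ and $F$ be the sets of vertices and edges that belong to at least one member of $\HH$. Apply Lemma~\ref{lem:restrict} to the system $(G,\KK)$ with these $W$ and $F$. The members of $\HH$ and their drawings are untouched, so $\xi(\HH)$ is unchanged. Every vertex now lies in a member of $\HH$.

Each $K\in\KK$ keeps its vertices in $W$, so $\HH_K$ is unchanged as well. It may have become disconnected, but $\sum_K\ex(K)$ is at most the original value of $\xi(\KK)$.

Let $\EE$ consist of the sets $\HH_C$, where $C$ is a component of some $K\in\KK$. Lemma~\ref{lem:dual} gives a support for $\EE$ embedded in $\Sigma+\xi(\HH)$. A nonempty hyperedge $\HH_K$ is the union of $\ex(K)+1$ sets from $\EE$, so at most $\ex(K)$ further edges make it connected. These edges require at most $\xi(\KK)$ further handles in total.
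\end{proof}

\section{Lower Bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
We may assume $g+c\ge1$. Let $J$ be a connected graph whose blocks are $g+c$ copies of $K_5$. The genus of a graph is the sum of the genera of its blocks~\cite{BHKY}, so $J$ has genus $g+c$. Draw $J$ on the orientable surface of genus $g$ so that $g$ of the blocks have no crossing, and each other block has one crossing, between independent edges. Turn the $c$ crossings into vertices to obtain $G$.

For the primal problem, let the terminals be the vertices of $J$, and let the members be the paths that represent the edges of $J$. Then $\xi(\HH)=c$, and every primal support contains $J$.

For the dual problem, also place a vertex on each edge of $J$, away from the crossings, dividing the edge into two halves. For $x\in V(J)$, let $H_x$ be the union of the halves at $x$. Again $\xi(\HH)=c$. The vertex placed on an edge $xy$ lies only in $H_x$ and $H_y$, so every dual support contains $J$.
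\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crossing}]
Take a plane star with center $v$ and leaves $p,y,w_1,\dots,w_k,q,r$ in this cyclic order. Add a wheel whose rim passes through the leaves in this order and whose hub lies outside. Replace each edge of the wheel by $2k$ paths of length two. All vertices except $v$ are terminals. The members are:
\begin{itemize}
\item each edge of these paths of length two;
\item the paths $pvq$ and $yvr$;
\item for each $i$, the star with center $v$ and leaves $p,w_i,r$.
\end{itemize}
The paths $pvq$ and $yvr$ have one cross. For every other pair, each component of the intersection is a tree with at most one exit of one of the two kinds. Hence $\xi(\HH)=1$.

Every support contains all the paths of length two and the edges $pq$ and $yr$. For each $i$, it also contains $w_ip$ or $w_ir$.

Suppose a support is drawn in the plane with fewer than $k$ crossings. Then each edge of the wheel is represented by a path that is not crossed at all. These paths form a plane subdivision of the wheel, whose embedding is unique. Every edge between non-consecutive rim vertices must therefore lie in the face bounded by the rim. In that face, $w_ip$ crosses $yr$, and $w_ir$ crosses $pq$. This gives at least $k$ crossings, a contradiction.
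\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Piercing Regions in the Plane}

Consider Jordan regions in the plane in general position. That is, any two boundaries meet in finitely many points and cross at each of them, and no three boundaries share a point. For two regions $R,R'$, let $\pi(R,R')$ be the number of components of $R\setminus R'$ minus one, or $0$ if that difference is empty. This number is symmetric~\cite{BRR}. Let $\pi(\HH)$ be its sum over all pairs in $\HH$. For axis-parallel rectangles, $\pi(\HH)$ is the number of piercing pairs.

\begin{corollary}
Let $\HH$ and $\KK$ be finite families of Jordan regions in the plane, with $\HH\cup\KK$ in general position. Their intersection hypergraph has a support of genus at most $\pi(\HH)+\pi(\KK)$. It can be computed from the arrangement in polynomial time.
\end{corollary}

\begin{proof}
Let $G$ be the dual graph of the arrangement, and represent each region by the subgraph induced on its cells. By Theorem~\ref{thm:main}, it suffices to show that $\xi\le\pi$ for each pair $R,R'$. If the boundaries are disjoint, there is no cross.

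Otherwise, we count as in~\cite{BRR}. The $h$ arcs of $\partial R'$ inside $R$ cut $R$ into $h+1$ disks. Suppose $j$ of them lie in $R'$, so that $\pi(R,R')=h-j$. The $i$th of these $j$ disks is bounded alternately by $k_i$ arcs of $\partial R'$ and $k_i$ arcs of $\partial R$, and $\sum_i k_i=h$. Label these arcs $a$ and $b$, respectively. Disjoint crosses of the two subgraphs extend through their exits to disjoint crosses in these disks. By Proposition~\ref{prop:formula}, there are at most $\sum_i(k_i-1)=h-j$ of them.
\end{proof}

When $\pi(\HH)=\pi(\KK)=0$, this is the theorem of Raman and Ray~\cite{RR} for Jordan regions.

\subsection{Coloring}

\begin{corollary}
Let $(G,\HH,\KK)$ be an intersection system on a surface of Euler genus $\gamma_0$, and put $\gamma=\gamma_0+2\xi(\HH)+2\xi(\KK)$. Then $\HH$ can be colored with at most $\lfloor(7+\sqrt{1+24\gamma})/2\rfloor$ colors so that no hyperedge $\HH_K$ with at least two elements is monochromatic.
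\end{corollary}

\begin{proof}
The support from Theorem~\ref{thm:main} embeds in a surface of Euler genus $\gamma$. It has a proper coloring with the stated number of colors, by Heawood's bound if $\gamma>0$ and by the four color theorem if $\gamma=0$; see~\cite{MT}. Every hyperedge with at least two elements contains an edge of the support.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Every intersection system has a support that needs at most one handle per cross, and such a support can be found in polynomial time. On orientable surfaces the bound is attained for all values of the parameters. We leave three questions open.

First, we did not optimize the running time. Can the supports be computed in near-linear time, as they can for non-piercing rectangles~\cite{PRRS,DR}?

Second, our lower bound concerns orientable genus. If non-orientable embeddings are allowed, does one crosscap per cross suffice?

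Third, Example~\ref{ex:literal} shows that some systems satisfy the literal condition of~\cite{RS} for every choice of spanning forests and still have $\xi>0$. For these systems we prove the bound $g+c$ of Theorem~\ref{thm:main}. We do not know whether they always have a support of genus $g$.

\end{document}
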